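\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{invariant}{Invariant}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Heap}{\textsc{Heap}}
\newcommand{\List}{\textsc{List}}
\newcommand{\W}{\mathcal{W}}

\title{Exact Average-Linkage Graph Clustering\\ by Counting Edge Lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dhulipala, Eisenstat, {\L}\k{a}cki, Mirrokni and Shi that exact average-linkage hierarchical agglomerative clustering (HAC) takes $\tilde O(n\sqrt m)$ time on a graph with $n$ vertices and $m$ edges. Their proof combines the nearest-neighbor chain algorithm with a data structure for dynamic low-outdegree orientations. Ours uses neither. We run the greedy algorithm directly and keep each edge in the heap of its younger endpoint. Separating short-lived edges from long-lived ones shows that this rule moves at most $m+2n\sqrt m$ edges beyond the usual cost of merging. The algorithm is deterministic, has no parameters, and runs in $O(n\sqrt m\log n+m\log^2 n)$ time. It also meets their sharper bound in terms of arboricity, and small changes to it recover their near-linear time results.
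\end{abstract}

\section{Introduction}

Hierarchical agglomerative clustering (HAC) builds a tree of clusters from the bottom up, always joining the two clusters that are most alike. Under \emph{average-linkage}, the likeness of two clusters is the mean similarity over all pairs of points with one point in each. When few pairs have nonzero similarity, the input is naturally a sparse weighted graph, and one would like a running time below $n^2$.

The obstacle is that a cluster's size enters the weight of every edge incident to it. Recomputing these weights after each merge takes quadratic time even on a star. Dhulipala et al.~\cite{DELMS} overcame this obstacle and obtained an exact $\tilde O(n\sqrt m)$ time algorithm. They orient the current graph so that all outdegrees are small, maintain the orientation with a fully dynamic data structure~\cite{HNW}, and schedule the merges by nearest-neighbor chains to limit the number of queries.

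This raises two questions. Must the outdegrees be controlled at all? And can the merges simply be made in greedy order? We show that the outdegrees can be ignored, and that the greedy order works.

\subsection{Our Contributions}

\myparagraph{Average-linkage}
We prove that exact average-linkage HAC takes $O(n\sqrt m\log n+m\log^2 n)=\tilde O(n\sqrt m)$ time (Theorem~\ref{thm:main}). The algorithm has one rule: \emph{a new cluster takes ownership of all its edges}. Its proof consists of Lemmas~\ref{lem:correct}, \ref{lem:time} and~\ref{lem:sqrt}, and uses no outside result other than balanced search trees. In particular it needs no orientation algorithm, no facts about arboricity, no correctness theorem for nearest-neighbor chains, and no reducibility of the linkage measure. Every stored key is up to date after every merge. For comparison, the explicit worst-case bound in~\cite{DELMS} is $O(n\sqrt m\log n+m\log^4 n)$.

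\myparagraph{Graphs of low arboricity}
Dhulipala et al.\ also give the bound $\tilde O(n\bar\alpha)$, where $\bar\alpha$ is the largest arboricity of a graph that arises during the clustering. Our algorithm meets this bound unchanged, and without knowing $\bar\alpha$: it runs in $O(n\bar\alpha\log^2 n)$ time (Corollary~\ref{cor:arb}). Their explicit bound here is $O(n\bar\alpha\log n+m\log^4 n)$. The two agree up to logarithmic factors, and neither dominates the other.

\myparagraph{Near-linear time variants}
For completeness, we derive from the same routine their deterministic $O(m\log^2 n)$ bounds for approximate average-linkage and for single-, complete- and WPGMA-linkage. The main proof does not depend on these.

\subsection{Related Work}

The closest work is~\cite{DELMS}, from which we keep three ideas: merging the smaller cluster into the larger, omitting a cluster's own size from the keys in its heap, and making one endpoint responsible for each edge. The rounding of sizes in Section~\ref{sec:approx} is also essentially theirs. Bateni et al.~\cite{BDGHJL} later showed that, under the combinatorial Boolean matrix multiplication conjecture, no combinatorial algorithm runs in $O(n^{3/2-\epsilon})$ time on graphs with $m=O(n)$. They also gave an $O(mh\log n)$ bound for dendrograms of height $h$. We know of no earlier proof of the $\tilde O(n\sqrt m)$ bound other than that of~\cite{DELMS}.

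Our ownership rule is an instance of the \emph{flipping game} of Kaplan and Solomon~\cite{KS}, in which a vertex reverses all its outgoing edges whenever it is accessed. They bound the cost of the game by comparison with the low-outdegree orientations of Brodal and Fagerberg~\cite{BF}. What we add is the application of this rule to greedy HAC, together with a direct count of the flips that makes such a comparison unnecessary.

The count is similar in spirit to the analysis of move-to-front by gaps between accesses~\cite{BSTW}. Our arboricity bound looks at time on dyadic scales, a familiar device for offline dynamic problems~\cite{Eppstein} that Hiken and Wein~\cite{HW} recently used for edge orientation. Finally, Klein~\cite{Klein} obtained an $O(n\sqrt m\log m)$ bound for a different greedy merging process, which arises in network design; see also Gabow and Pettie~\cite{GP}.

\subsection{Preliminaries}

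The input is a simple undirected graph $G=(V,E,w)$ with real edge weights, $n$ vertices and $m$ edges. We discard isolated vertices, so $n\le 2m$. Note that $m\le n\sqrt m$. Logarithms are to base~2, and arithmetic operations and comparisons have unit cost. A \emph{heap} is a balanced search tree, so it supports insertion, deletion and finding a maximum key in $O(\log n)$ time.

A graph has \emph{arboricity} at most $\alpha$ if its edges can be split into $\alpha$ forests. In such a graph any $k$ vertices span at most $\alpha k$ edges.

\section{Graph-Based HAC}

A \emph{cluster} is a set of vertices. Two disjoint clusters $X,Y$ are \emph{adjacent} if some edge of $G$ joins them. We write $c(X,Y)$ for the total weight of all such edges, which is $0$ if there are none. The average-linkage weight is
\[
\W(X,Y)=\frac{c(X,Y)}{|X|\,|Y|}.
\]

HAC produces graphs $G_0,G_1,\dots,G_r$ whose vertices are clusters and whose edges are the adjacent pairs. It starts from the singleton clusters, so $G_0=G$. Step $t$ picks an edge $\{A_t,B_t\}$ of $G_{t-1}$ that maximizes $\W$, with ties broken arbitrarily, and replaces its endpoints by $Z_t=A_t\cup B_t$ to obtain $G_t$. We name the endpoints so that $|A_t|\le|B_t|$. The process ends when no edge remains, after $r<n$ steps. The output is the list of merges and their weights, which describes the dendrogram. For nonnegative weights, each chosen pair is also a best pair among \emph{all} pairs of clusters, since nonadjacent pairs have weight $0$.

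Every $G_i$ has at most $m$ edges. We let $\bar\alpha$ be the maximum arboricity of $G_0,\dots,G_r$.

\myparagraph{Lifetimes}
In the analysis, an edge is a pair of vertex \emph{sets}. Thus step $t$ \emph{destroys} every edge at $A_t$ or $B_t$ and \emph{creates} every edge at $Z_t$. The edges of $G_0$ are created at step $0$. An edge created at step $s$ and destroyed at step $t$ belongs to exactly the graphs $G_s,\dots,G_{t-1}$, and its \emph{lifetime} is $t-s$.

\section{Algorithmic Framework}

\myparagraph{Overview}
If an edge $\{X,Y\}$ is kept in a heap at $X$ with key $c(X,Y)/|Y|$, then $X$ can grow without affecting the key, but $Y$ cannot. So a cluster that is about to grow first takes over the edges that its neighbors hold.

\subsection{Algorithms}

\myparagraph{Data Structures}
Each current cluster has a record containing an id and its size. We maintain the following.

\begin{invariant}\label{inv}
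Each current edge $\{X,Y\}$ is stored once, with its total $c(X,Y)$, and one endpoint is its \emph{owner}. If the owner is $X$, the edge lies in a heap $\Heap(X)$ with key $c(X,Y)/|Y|$, and in a doubly linked list $\List(Y)$. A global heap $H$ contains each cluster $X$ that owns an edge, keyed by the maximum key of $\Heap(X)$ divided by $|X|$.
\end{invariant}

The key of $X$ in $H$ is the largest weight $\W$ of an edge owned by $X$. Every edge has an owner, so the top edge of the top cluster of $H$ is a maximum-weight edge of the current graph.

We also keep a search tree that finds a stored edge from the ids of its endpoints. There are two primitives.
\begin{itemize}
\item $\textsc{Remove}(e)$ deletes the stored edge $e$.
\item $\textsc{Add}(X,Y,x)$ stores an edge $\{X,Y\}$ with owner $X$ and total $x$. If an edge between $X$ and $Y$ is already stored, that edge is first removed and its total is added to $x$.
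\end{itemize}
Each primitive updates the affected heaps and lists, the search tree, and the owners' entries in $H$, in $O(\log n)$ time.

\myparagraph{Merging}
The algorithm first adds all edges of $G$, with arbitrary owners. Then, while $H$ is nonempty, it reads off a maximum-weight edge, outputs it, and merges its endpoints using Algorithm~\ref{alg:merge}.

\begin{algorithm}[ht]
\caption{$\textsc{Merge}(A,B)$, for adjacent clusters with $|A|\le|B|$}\label{alg:merge}
\begin{algorithmic}[1]
\State $\textsc{Remove}$ the edge $\{A,B\}$.
\State $\textsc{Remove}$ each edge in $\Heap(A)$, $\List(A)$ and $\List(B)$, saving its total $x$ and its endpoint $C\notin\{A,B\}$.\label{l:remove}
\State Discard the record of $A$. Reuse the record, heap and list of $B$ for $Z=A\cup B$: set the size to $|A|+|B|$ and update the entry in $H$.\label{l:grow}
\State For each saved pair $(C,x)$, call $\textsc{Add}(Z,C,x)$.\label{l:add}
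\end{algorithmic}
\end{algorithm}

We say that the edges removed from $\List(B)$ on Line~\ref{l:remove} are \emph{flipped}. Let $F$ be the number of flips over the whole run.

\subsection{Analysis}

\begin{lemma}\label{lem:correct}
$\textsc{Merge}(A,B)$ preserves Invariant~\ref{inv}. It makes $Z=A\cup B$ the owner of every edge at $Z$, and changes no other edge's owner.
\end{lemma}
\begin{proof}
Edges that meet neither $A$ nor $B$ are untouched, and their keys stay valid. After Line~\ref{l:remove}, the only stored edges at $A$ or $B$ are those in $\Heap(B)$. Their keys do not involve $|B|$, so the new size affects only the entry of $B$ in $H$, which Line~\ref{l:grow} updates.

Now let $C$ be a neighbor of $Z$. Each of $\{A,C\}$ and $\{B,C\}$, if it existed, was either saved or left in $\Heap(B)$. So after Line~\ref{l:add} the edge $\{Z,C\}$ is stored once, with owner $Z$, total $c(A,C)+c(B,C)=c(Z,C)$, and the corresponding key.
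\end{proof}

\begin{lemma}\label{lem:time}
The algorithm runs in $O((m\log n+F)\log n)$ time.
\end{lemma}
\begin{proof}
Initialization takes $O(m\log n)$ time. Step $t$ spends $O(\log n)$ time per flip and per edge at $A_t$. There are at most $\sum_{v\in A_t}\deg_G(v)$ edges at $A_t$. Whenever $v\in A_t$, the cluster containing $v$ at least doubles in size, so each $v$ lies in at most $\log n$ of the sets $A_t$. Hence the edges at $A_t$, summed over all $t$, number at most $2m\log n$.
\end{proof}

\section{Average Linkage}

It remains to count flips. An edge flipped at step $t$ is destroyed at step $t$, so no edge is flipped twice. In particular, the edges of $G_0$ account for at most $m$ flips.

Call every other flipped edge \emph{late}. Suppose a late edge is created at step $s\ge1$ and flipped at step $t$. By Lemma~\ref{lem:correct}, its owner throughout its life is $Z_s$. It lies in $\List(B_t)$, so its other endpoint is $B_t$. Therefore:
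\begin{equation}\label{eq:key}
\text{a late edge created at step $s$ and flipped at step $t$ must be } \{Z_s,B_t\}.
\end{equation}

\begin{lemma}\label{lem:sqrt}
$F\le m+2n\sqrt m$.
\end{lemma}
\begin{proof}
By~\eqref{eq:key}, each step flips at most one late edge of each lifetime. So at most $n\sqrt m$ late edges have lifetime at most $\sqrt m$. On the other hand, the lifetimes of all edges add up to $\sum_{i=0}^{r}|E(G_i)|\le nm$. So at most $n\sqrt m$ edges have lifetime greater than $\sqrt m$.
\end{proof}

\begin{theorem}\label{thm:main}
Exact average-linkage HAC on an arbitrary weighted graph can be computed deterministically in $O(n\sqrt m\log n+m\log^2 n)=\tilde O(n\sqrt m)$ time and $O(m)$ space.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:correct}, Invariant~\ref{inv} holds before every step, so every step merges a maximum-weight edge. Lemmas~\ref{lem:time} and~\ref{lem:sqrt} give the running time. Each current edge and cluster takes constant space.
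\end{proof}

\myparagraph{Graphs of Low Arboricity}
The sharper bound also comes from~\eqref{eq:key}, by grouping the lifetimes into powers of two.

\begin{lemma}\label{lem:arb}
$F\le m+4n\bar\alpha\lceil\log n\rceil$.
\end{lemma}
\begin{proof}
Fix a power of two $k<n$, and consider a late edge $\{Z_s,B_t\}$ with $k\le t-s<2k$. One of the numbers $s,\dots,t-1$ is a multiple $i$ of $k$. The edge belongs to $G_i$, and $i-2k<s\le i<t<i+2k$. So both its endpoints lie in the set
\[
\{Z_j: i-2k<j\le i\}\ \cup\ \{B_j: i<j<i+2k\}.
\]
This set contains at most $4k$ vertices of $G_i$, which span at most $4k\bar\alpha$ edges of $G_i$. Since $1\le i<n$, there are at most $n/k$ choices of $i$. Thus at most $4n\bar\alpha$ late edges have lifetime in $[k,2k)$. Summing over the $\lceil\log n\rceil$ values of $k$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:arb}
The same algorithm runs in $O(n\bar\alpha\log^2 n)$ time. In particular, it runs in $O(n\tau\log^2 n)$ time on any minor-closed family of graphs with arboricity at most $\tau$, and in $O(n\log^2 n)$ time on planar graphs.
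\end{corollary}
\begin{proof}
Combine Lemmas~\ref{lem:time} and~\ref{lem:arb} with $m\le n\bar\alpha$. Each $G_i$ is a minor of $G$, so on such a family $\bar\alpha\le\tau$.
\end{proof}

\subsection{Approximation algorithm}\label{sec:approx}

Assume here that the weights are nonnegative, and let $0<\epsilon<1$. An algorithm is \emph{$\epsilon$-close} if each edge it merges has at least $1-\epsilon$ times the maximum current weight.

\begin{theorem}
Average-linkage HAC has an $\epsilon$-close algorithm that runs in $O(\epsilon^{-1}m\log^2 n)$ time.
\end{theorem}
\begin{proof}
Put $\delta=\epsilon/2$, and let $\sigma(X)$ be $|X|$ rounded down to a power of $1+\delta$, read from a precomputed table. Use $\sigma$ in place of the size in all keys, and skip $\List(B)$ on Line~\ref{l:remove} whenever $\sigma(A\cup B)=\sigma(B)$. The skipped edges keep valid keys, and \textsc{Add} combines parallel edges regardless of their owners. So Invariant~\ref{inv} holds with $\sigma$ in place of the size.

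Each step therefore merges an edge $e$ that maximizes $\W'(X,Y)=c(X,Y)/(\sigma(X)\sigma(Y))$. We have $\W\le\W'\le(1+\delta)^2\W$ and $(1+\delta)^{-2}\ge1-\epsilon$. Hence every current edge $f$ satisfies
\[
\W(e)\ge(1-\epsilon)\W'(e)\ge(1-\epsilon)\W'(f)\ge(1-\epsilon)\W(f).
\]

Step $t$ flips edges only if $\sigma(Z_t)>\sigma(B_t)$, and then flips at most $\sum_{v\in B_t}\deg_G(v)$ of them. The rounded size of the cluster containing a given vertex increases at most $\log_{1+\delta}n$ times. So $F\le2m\log_{1+\delta}n$, and the proof of Lemma~\ref{lem:time} gives the running time.
\end{proof}

\subsection{Other linkage measures}

For single-, complete- and WPGMA-linkage as defined in~\cite{DELMS}, the edge $\{A\cup B,C\}$ inherits its weight when only one of $\{A,C\}$ and $\{B,C\}$ exists. When both exist, it gets respectively the maximum, minimum or mean of their weights. Store these weights in place of the totals, omit all divisions by sizes, and let \textsc{Add} combine two weights by the appropriate rule. No key now depends on a size, so $\List(B)$ can always be skipped. Then $F=0$, and the proof of Lemma~\ref{lem:time} gives an exact $O(m\log^2 n)$ time algorithm.

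\section{Conclusion}

Exact average-linkage HAC in $\tilde O(n\sqrt m)$ time needs only heaps and the rule that a new cluster owns its edges. Short-lived flipped edges are rare because each step creates just one cluster, and long-lived ones are rare because the graph never has more than $m$ edges. The count does not use which edge is merged at each step, so it holds for every sequence of contractions. It would be interesting to know whether the factor $\log n$ per flip can be removed with an equally simple algorithm, and how the rule performs in practice.

\end{document}
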